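\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Exact threshold and critical flow of the avalanche renormalization group\\ in quasiperiodic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the avalanche renormalization group (RG) that Tu, Vu, and Das Sarma simulated for the quasiperiodic Heisenberg chain. For every Lipschitz quasiperiodic potential, we prove that the RG has a sharp threshold $W_c$ and that all thermal seeds are bounded for every $W>W_c$ and every phase. For the Aubry-Andr\'e potential we obtain $W_c=6.0328$. For most values of the RG parameter in an interval starting at the simulated value, we solve the entire critical flow. It has $\nu=1$ but is not self-similar. Random fields obey $\nu\geq3/2$ under the same rules, so the two transitions belong to different universality classes.
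\end{abstract}
\maketitle

\section{Introduction}

Many-body localization (MBL) can be destroyed by an avalanche, in which a thermal region absorbs its localized surroundings~\cite{DH}. In random chains, this mechanism pushes the estimated transition far beyond its finite-size location~\cite{Morningstar2022}. Proofs of MBL for random chains need a level-statistics assumption, special disorder distributions, or an atypical sample~\cite{Imbrie,DGHP,Borgnia}. For interacting quasiperiodic chains, recent rigorous work reaches finite orders of perturbation theory~\cite{Sun}. What is known about the transition itself comes from simulations~\cite{Khemani,recent} and from phenomenological renormalization groups (RGs).

Is the quasiperiodic transition different from the random one? Tu, Vu, and Das Sarma~\cite{TVD} approached this question in two ways. They computed decay rates of short chains coupled to a bath. They also ran the avalanche RG of Morningstar and Huse~\cite{MH}, starting from the microscopic fields. The RG simulations gave $(W_c,\nu)\approx(6.0,1.2)$ for the Aubry-Andr\'e potential and $(18.9,2.8)$ for random fields, and suggested that quasiperiodic thermal seeds do not grow with the system size. On this evidence they concluded that quasiperiodic MBL is more stable and lies in a different universality class.

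The closest analytical work is by Agrawal, Gopalakrishnan, and Vasseur~\cite{AGV}. They applied the simpler block rules of Refs.~\cite{toy} to quasiperiodic block lengths, found self-similar critical sequences, and obtained $\nu=1$ from the spacing of defects in those sequences. For the maximally asymmetric limit, which describes avalanches, they left $\nu=1$ as a conjecture. A different RG gave $\nu\approx2.4$~\cite{ZY}. Luck's criterion~\cite{Luck} suggests $\nu\geq1$ but gives no upper bound. For random data, the critical behavior of the avalanche RG was derived in Ref.~\cite{MHI}.

Here we prove the RG conclusions of Ref.~\cite{TVD} and determine the critical behavior. We first show that thermal seeds are bounded throughout the localized phase and that $\nu\leq1$, for any Lipschitz potential and any irrational frequency. We then solve the Aubry-Andr\'e case. Its threshold is given by a series in powers of $\sqrt5-2$, and $\nu=1$. The ratio of successive critical scales diverges, so the flow is not one of the self-similar fixed points of Ref.~\cite{AGV}, with which it was identified in Ref.~\cite{TVD}. Finally, we prove that the random transition is parametrically broader.

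All our theorems concern the RG. We do not prove MBL for the Hamiltonian, and we do not bound its bath-induced decay rate. No simulation is used. The only numerical inputs are a few values of elementary functions and of the Gamma function.

Section~\ref{sec:theory} defines the RG and recasts it as a monotone process. Sections~\ref{sec:general}, \ref{sec:AA}, and \ref{sec:random} treat general quasiperiodic potentials, the Aubry-Andr\'e potential, and random fields. Section~\ref{sec:conclusion} concludes. The appendices verify the inequalities used in Sec.~\ref{sec:AA}.

\section{Theory}\label{sec:theory}

The underlying spin chain is
\begin{equation}
H=\frac14\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}+\frac12\sum_jh_jZ_j .
\end{equation}
Let $\Delta_j=|h_{j+1}-h_j|$. Reference~\cite{TVD} assigns to link $j$ the decay length $\xi_j=(\Delta_j^2|\Delta_j^2-1|)^{-\alpha/4}$, and uses the parameter value $\alpha=0.1$. The link is thermal if $\xi_j\geq1$. This is equivalent to
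\begin{equation}
\Delta_j\leq a\equiv\sqrt\varphi,\qquad \varphi=(1+\sqrt5)/2 .
\end{equation}
Otherwise it is insulating, with primary length $d_j=(\Delta_j^4-\Delta_j^2)^{\alpha/4}-1$. We set $d_j=0$ on thermal links.

Adjacent links of equal type form blocks. A thermal (T) block has a length $\ell$, and an insulating (I) block has a primary length $d=\sum d_j$. There are two moves~\cite{MH}:
\begin{itemize}
\item ITI: if $\ell<d_1,d_2$, the three blocks become an I block with $d=d_1-\ell+d_2$.
\item TIT: if $d\leq\ell_1,\ell_2$, the three blocks become a T block covering all their links.
\end{itemize}
We have resolved ties in favor of T. On a ring, moves are made until at most one block of each type remains. If both remain, the ring is thermal when $d\leq\ell$ and insulating otherwise.

We now remove the dependence on the order of moves. The construction combines the height picture of strong-randomness RG~\cite{LMF} with the idea of internally spanned sets from bootstrap percolation~\cite{AL}.

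Give each thermal link the \emph{weight} $+1$ and each insulating link the weight $-d_j$. The \emph{height} of an interval is the sum of its weights. A finite interval is an \emph{ascent} if all its initial and final segments have nonnegative height. It is a \emph{descent} if all its nonempty initial and final segments have negative height. To \emph{fill} an interval is to set all its weights to $+1$. Thermal links count as filled.

The \emph{thermal set} $S$ consists of all links that can be filled by successively filling ascents. Raising weights never destroys an ascent. Hence $S$ is the smallest set of filled links that leaves no ascent unfilled, and \emph{$S$ increases with the initial weights}. We call a maximal interval of filled links a \emph{run}. A run is produced by fills lying inside it, so \emph{its formation uses only its own initial weights}. The runs of $S$ are the thermal seeds.

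\begin{lemma}\label{lem:fill}
Make any sequence of moves, filling each T block that appears. Every T block lies in $S$, and every I block is a descent of height $-d$ containing no unfilled ascent. A ring of $L$ links ends thermal if and only if $S=\mathbb Z$ for its periodic extension. If it ends insulating, then $S$ is the union of the T blocks that appeared, and any $L$ consecutive links have negative height once $S$ is filled.
\end{lemma}

\begin{proof}
The initial blocks have these properties. Every initial or final segment of a descent of height $-d$ has height at least $-d$. The three blocks in a TIT move therefore form an ascent.

The three blocks in an ITI move form a descent of height $-(d_1-\ell+d_2)$. Suppose that an ascent inside it meets one of the old I blocks without lying in that block. It would begin with a final segment, or end with an initial segment, of a descent, which is impossible. So every ascent lies in one of the three old blocks and is already filled.

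Finally, extend the last two blocks of a ring periodically. If $d\leq\ell$, each TIT triple is an ascent and $S=\mathbb Z$. If $d>\ell$, repeated ITI moves place any finite interval inside an I block. No unfilled ascent remains, and the height per period is $\ell-d<0$.
\end{proof}

Write $h_j=W\eta_j$ and $t=a/W$. Larger $t$ means a more thermal chain.

\begin{lemma}\label{lem:compare}
If $|\eta'_j-\eta_j|\leq r$ on a stretch of sites, then on that stretch the weights of $\eta'$ at $t+2r$ are at least those of $\eta$ at $t$.
\end{lemma}

\begin{proof}
The weight is a nonincreasing function of $u/t$, where $u=|\eta_{j+1}-\eta_j|$, and it equals $1$ for $u/t\leq1$. The claim follows from $u'/(t+2r)\leq(u+2r)/(t+2r)\leq\max(1,u/t)$.
\end{proof}

\section{Stability in a general quasiperiodic potential}\label{sec:general}

Let $h_j=Wv(\theta+j\omega)$, where $\omega$ is irrational and $v$ is nonconstant, has period $1$, and has Lipschitz constant $\kappa$. The ring of size $L$ carries the fields $h_1,\dots,h_L$. Let $\Lambda(W)$ be the supremum of the lengths of the runs of $S$ in the infinite chain, taken over all phases.

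\begin{theorem}\label{thm:general}
For every $\alpha>0$ there is a threshold $t_c=a/W_c\in(0,\infty)$ such that, for every phase $\theta$ and every continued-fraction denominator $q\geq2$ of $\omega$:
\begin{enumerate}
\item[(i)] If $t>t_c$, then $S=\mathbb Z$.
\item[(ii)] If $t<t_c-12\kappa/q$, then every run of $S$ is shorter than $q$.
\item[(iii)] The ring of size $q$ is thermal for $t>t_c+9\kappa/q$ and insulating for $t<t_c-9\kappa/q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $p$ coprime to $q$ with $|\omega-p/q|\leq q^{-2}$. Let $\tau_q$ be the threshold in $t$ of the reference ring $\eta^0_j=v(jp/q)$. Translating $\eta^0$ shifts its phase by an arbitrary multiple of $1/q$. Hence, within distance $2q+1$ of any site, the true field $\eta$ differs from a translate of $\eta^0$ by at most
\[
\kappa\left(\frac{2q+1}{q^2}+\frac1{2q}\right)\leq\frac{3\kappa}q .
\]
By Lemma~\ref{lem:compare}, the two chains bound each other on this window after a shift of $t$ by $6\kappa/q$.

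Suppose that $t>\tau_q+6\kappa/q$. The reference ring at $t-6\kappa/q$ is thermal. Unless all its links are initially thermal, its final TIT ascent is shorter than $2q$, and translates of this ascent cover all links. Each translate is produced from its own weights. Every link of the true chain is therefore filled.

Suppose that $t<\tau_q-6\kappa/q$. The reference ring at $t+6\kappa/q$ is insulating, so its runs are shorter than $q$. By comparison, the initial runs of the true chain are also shorter than $q$. Assume that some sequence of fills creates a run of length at least $q$, and let $K$ be the first ascent whose filling does so.

If $|K|<q$, the new run is shorter than $3q$ and is produced from its own weights. It then lies in a run of the reference chain, a contradiction. If $|K|\geq q$, consider the first $q$ links of $K$. The runs meeting them lie in a window of fewer than $3q$ links. The weights on these $q$ links are thus at most the filled reference weights, whose sum is negative by Lemma~\ref{lem:fill}. This contradicts the definition of an ascent. All runs are therefore shorter than $q$.

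Define $t_c$ as the infimum of the $t$ for which $S=\mathbb Z$ at all phases. We have shown that $|t_c-\tau_q|\leq6\kappa/q$, which gives (i) and (ii). The true ring of size $q$ differs from a translate of $\eta^0$ by at most $3\kappa/(2q)$ at each site. Its threshold is within $3\kappa/q$ of $\tau_q$, which gives (iii).

Clearly $t_c<\infty$. Since $v$ is nonconstant and $\omega$ is irrational, there are $M$ and $u_0>0$ such that any $M$ consecutive links include one with $|\eta_{j+1}-\eta_j|\geq u_0$. For small $t$, these links have $d_j>M$. No ascent contains one of them, because the initial segment ending at the first such link would have negative height. Hence $t_c>0$.
\end{proof}

Thus $\Lambda(W)<\infty$ for every $W>W_c$. If $\omega$ has bounded partial quotients, as $\varphi$ and $\sqrt2$ do, then $\Lambda\leq C/(W-W_c)$ near $W_c$. By (iii), the probability that the ring of size $L=q$ is insulating is exactly $0$ or $1$ outside a window $|W-W_c|\leq C/L$. A nontrivial collapse in the variable $(W-W_c)L^{1/\nu}$ therefore requires $\nu\leq1$.

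\section{Critical flow for the Aubry-Andr\'e potential}\label{sec:AA}

We now take $h_j=W\cos[2\pi(\theta+j\varphi)]$ and $\alpha\in[0.1,0.101]$. Then
\begin{equation}
\Delta_j=A|\sin\pi x_j|,\qquad A=2W|\sin\pi\varphi|,\qquad x_j=x_0+j\beta \pmod 1,
\end{equation}
with $\beta=\sqrt5-2$. We regard $d$ as a function of $x$. A link is thermal when $x_j\in J_0=[-f/2,f/2]$. The thermal fraction $f$ is a convenient substitute for $W$:
\begin{equation}\label{eq:Wf}
W(f)=\frac{\sqrt\varphi}{2|\sin\pi\varphi|\,\sin(\pi f/2)} .
\end{equation}

The continued-fraction denominators of $\beta$ are $q_0=1$, $q_1=4$, and $q_{n+1}=4q_n+q_{n-1}$. With $\delta_n=\beta^{n+1}$, we have $q_n\beta\equiv(-1)^n\delta_n\pmod1$. No multiple $j\beta$ with $0<j<q_{n+1}$ is closer than $\delta_n$ to an integer. For $n\geq8$,
\begin{equation}\label{eq:qdelta}
0.2236<q_n\delta_n<0.2237,\qquad q_{n+1}\delta_n<0.948 .
\end{equation}

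\subsection{Calculation method}

The thermal blocks will form by repeated pairing. A \emph{history} is a sequence $1\leq n_1<\dots<n_k$. Define
\[
f_i=\sum_{j\leq i}\delta_{n_j},\qquad \ell_i=1+\sum_{j\leq i}q_{n_j},\qquad F_k=[f_k,\,f_k+\delta_{n_k}/5].
\]
For $f\in F_k$, let $J_i=J_{i-1}\cap(J_{i-1}-q_{n_i}\beta)$. This is an arc of length $w_i=f-f_i\leq\delta_{n_i}/3$. A \emph{level-$i$ block} is an interval $[j,j+\ell_i)$ with $x_j\in J_i$. It consists of two level-$(i-1)$ blocks whose starting points are $q_{n_i}$ apart, together with the gap between them.

We need the three-gap theorem for return times~\cite{Slater} in the following form. With $n=n_i$, the first return time to $J_{i-1}$ equals $q_n$ exactly on $J_i$. Elsewhere it is $q_{n+1}$ or $q_{n+1}+q_n$ if $w_i<\delta_{n+1}$, and $q_{n+1}-q_n$ or $q_{n+1}$ if $w_i>\delta_{n+1}$.

The arc $J_i$ has no return before time $q_{n_i+1}>\ell_i$. Blocks of equal level are therefore disjoint. A block begins and ends with a block of each lower level, so blocks of different levels are nested or disjoint.

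Moreover, the disjoint arcs $J_i+j\beta$, $0\leq j<\ell_i$, include one that ends at each endpoint of $J_0$ from inside. Each of these arcs thus lies entirely inside or entirely outside $J_0$. All level-$i$ blocks consequently have the same pattern of lower-level blocks, and by continuity this pattern is the same for all $f\in F_k$. Let $P_i$ be the set of positions not covered by lower-level blocks. Filling a level-$i$ block, after the lower levels, raises the height by
\begin{equation}
g_i(x)=\sum_{j\in P_i}\,[1+d(x+j\beta)],\qquad x\in J_i .
\end{equation}

Let $\bar g_i$ be the mean of $g_i$ over $J_i$, let $\bar g_0=1$, and let $D=\int_0^1d(x)\,dx$. The flow is described by
\begin{equation}\label{eq:flowvars}
G_k=\sum_{i=0}^k\bar g_i,\qquad \sigma_k=D-\sum_{i=1}^kG_{i-1}\delta_{n_i},\qquad B_k=\sum_{i=1}^k(-1)^{n_i}G_{i-1}q_{n_i}.
\end{equation}
After all levels up to $k$ are filled, the mean weight is
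\begin{equation}\label{eq:mean}
-D+\sum_{i=0}^k\bar g_iw_i=-\sigma_k+G_kw_k .
\end{equation}

For $x\in J_k$, let $R$ be its first return time and $\epsilon$ its displacement within $J_k$ on returning. Let $Y_k(x)$ be the height of $[0,R)$ when $x_0=x$ and all levels up to $k$ are filled.

\begin{lemma}\label{lem:height}
We have
\begin{equation}\label{eq:height}
Y_k(x)=G_k-\sigma_kR-\epsilon B_k+e,
\end{equation}
where $|e|\leq V_k$ if $R=q_m$ and $|e|\leq2V_k$ if $R=q_{m+1}\pm q_m$. Here $V_k=2d_{\max}+2\sum_{i=1}^k\Var(g_i)\leq6d_{\max}$, and $\Var$ denotes total variation.
\end{lemma}

\begin{proof}
Let $N_i$ count the visits to $J_i$ during $[0,R)$, so that $N_k=1$. No block crosses either end of this interval. Thus
\[
Y_k=\sum_{i=0}^k\bar g_iN_i+\sum_{j<R}\psi(x_j),\qquad \psi=-d+\sum_{i=1}^k(g_i-\bar g_i)1_{J_i}.
\]
The function $\psi$ has mean $-D$ and variation at most $V_k$. The arcs $J_i+j\beta$ with $j\in P_i$ are disjoint over all $i$ and $j$, so $\sum_i\Var(g_i)\leq\Var(d)=2d_{\max}$. The Denjoy-Koksma inequality~\cite{Herman} states that $|\sum_{j<q_m}\psi(x+j\beta)-q_m\int\psi|\leq\Var\psi$ for all $x$. Applied once or twice, it gives $\sum_{j<R}\psi(x_j)=-DR+e$.

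The counts can be found exactly by Hecke's telescoping argument~\cite{Hecke}. Let $n=n_i$ be even, and let $b$ be the right endpoint of $J_{i-1}$. Then $J_{i-1}\setminus J_i=(b-\delta_n,b]$. With $\langle\cdot\rangle$ denoting the representative in $(0,1]$, the indicator of this arc is $\delta_n+\langle x-b\rangle-\langle x+q_n\beta-b\rangle$. Summing gives
\[
N_{i-1}-N_i=R\delta_n+\sum_{j<q_n}\big(\langle x_j-b\rangle-\langle x_{j+R}-b\rangle\big).
\]
Both $x_j$ and $x_{j+R}$ lie in $J_{i-1}+j\beta$. The function $\langle\cdot-b\rangle$ has no jump on that arc, so every summand equals $-\epsilon$. Odd $n$ follows by reflection. Thus $N_{i-1}-N_i=R\delta_{n_i}-(-1)^{n_i}q_{n_i}\epsilon$, and substitution proves Eq.~\eqref{eq:height}.
\end{proof}

With $n=n_{k+1}$, we have $g_{k+1}=q_n-Y_k$ on $J_{k+1}$. Hence
\begin{equation}\label{eq:recursion}
\sigma_{k+1}=\sigma_k-G_k\delta_n,\qquad
\big|G_{k+1}-q_n(1+\sigma_k)\big|\leq\delta_n|B_k|+V_k .
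\end{equation}
The RG follows a given history if, at each level $i$,
\begin{equation}\tag{$C_i$}
Y_i\geq0\ \text{ for the return time }q_{n_{i+1}},\qquad Y_i<0\ \text{ for all other return times}.
\end{equation}

\begin{lemma}\label{lem:structure}
If $f\in F_k$ and $C_0,\dots,C_{k-1}$ hold, then all blocks of level at most $k$ lie in $S$. If also $f=f_k$ and the orbit misses the single point $J_k$, then $S$ is the union of the blocks of level less than $k$.
\end{lemma}

\begin{proof}
Initially the T blocks are the level-$0$ blocks. Suppose that they are the level-$i$ blocks. By Lemma~\ref{lem:fill}, the I block following a block at phase $x$ has $d=\ell_i-Y_i(x)$. Under $C_i$, the gaps with return time $q_{n_{i+1}}$ undergo TIT moves and produce the level-$(i+1)$ blocks. All other gaps have $d>\ell_i$. Since ITI moves only increase $d$, they remove every unpaired level-$i$ block. This proves the first claim by induction. If the orbit misses $J_k$, all level-$(k-1)$ blocks are removed. Every finite interval then lies in an I block, and no unfilled ascent remains.
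\end{proof}

By Eq.~\eqref{eq:height}, $C_k$ selects $n=n_{k+1}$ essentially by the rule $q_n<G_k/\sigma_k<q_{n+1}$. Appendix~\ref{app:first} proves $C_0,\dots,C_4$ on $F_5$, for every $\alpha\in[0.1,0.101]$, with the history
\begin{equation}\label{eq:history}
(n_1,\dots,n_5)=(1,2,3,5,8),\qquad(\ell_1,\dots,\ell_5)=(5,22,94,1386,99595).
\end{equation}
It also shows that $G_5\geq98209$ and $\sigma_5\leq0.0077$ on $F_5$.

Appendix~\ref{app:alpha} continues the history forever, for all $\alpha$ outside a set of measure less than $10^{-5}$. For every $k\geq5$, the conditions $C_0,\dots,C_{k-1}$ then hold on $F_k\supset F_{k+1}$. With $G_k$ and $\sigma_k$ evaluated at $f_k$, we also have
\begin{equation}\label{eq:bounds}
q_{n_k}\leq G_k\leq2q_{n_k},\qquad
0.23\leq\frac{\sigma_kq_{n_{k+1}}}{G_k}\leq1.02,\qquad
0.03\leq\frac{\sigma_{k+1}}{\sigma_k}\leq0.79 .
\end{equation}

\subsection{Results}

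Let $s(W)$ be minus the phase-averaged weight once $S$ is filled. In the localized phase, this is the primary length per link of the final insulator, $s=1/\xi_{\rm eff}-1$. It measures the distance of the renormalized decay length from the avalanche value $1$. Below, $\Theta(z)$ denotes a quantity between two positive multiples of $z$, for large $z$.

\begin{theorem}\label{thm:AA}
For every $\alpha\in[0.1,0.101]$,
\begin{equation}
6.03278<W_c<6.03280 .
\end{equation}
For more than $99\%$ of the $\alpha$ in this interval, in Lebesgue measure, the following also hold.
\begin{enumerate}
\item[(i)] The threshold is $W_c=W(f_c)$, where
\[
f_c=\sum_{k\geq1}\beta^{n_k+1}=\beta^2+\beta^3+\beta^4+\beta^6+\beta^9+\cdots,\qquad n_{k+1}-n_k=\Theta(k).
\]
For $k\geq5$ and $f_k\leq f<f_{k+1}$, the largest seed has length exactly $\Lambda=\ell_k$.
\item[(ii)] As $\delta W=W-W_c$ decreases to zero,
\[
\Lambda=\frac1{\delta W}\exp\!\Big[-\Theta\big(\sqrt{\ln(1/\delta W)}\big)\Big],\qquad
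s=\exp\!\Big[-\Theta\big(\sqrt{\ln(1/\delta W)}\big)\Big].
\]
\item[(iii)] There are $c>0$ and infinitely many Fibonacci sizes $L$ such that, at some $W\geq W_c+c/L$, the ring is thermal for at least $5\%$ of the phases.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:structure}, $S\neq\mathbb Z$ at $f=f_5$ for almost every phase. Hence $f_c\geq f_5$. At $f=f_5+10^{-7}\in F_5$, the mean weight in Eq.~\eqref{eq:mean} is positive. By equidistribution, the height function then tends to $+\infty$ on the right and to $-\infty$ on the left. Every link lies between a minimum and a later maximum that bound an ascent, so $S=\mathbb Z$. Thus $f_5\leq f_c\leq f_5+10^{-7}$. We have $f_5=0.07216467\ldots$, $W(f_5)=6.032797\ldots$, and $-84<dW/df<0$ on $F_5$. This proves the first claim.

(i) For $f_k\leq f<f_{k+1}$, Lemma~\ref{lem:structure} gives $\Lambda\geq\ell_k$. By Lemma~\ref{lem:compare}, the weights at any phase are at most those at $f_{k+1}$ and a nearby phase whose orbit misses $J_{k+1}$. Hence $\Lambda\leq\ell_k$. The seeds are bounded below $\lim f_k$ and unbounded at that value, so Theorem~\ref{thm:general} gives $f_c=\lim f_k$. Equation~\eqref{eq:bounds} implies
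\begin{equation}\label{eq:growth}
\ln(1/\sigma_k)=\Theta(k),\qquad q_{n_{k+1}}/q_{n_k}\asymp1/\sigma_k,\qquad \ln q_{n_k}=\Theta(k^2),
\end{equation}
and in particular $n_{k+1}-n_k=\Theta(k)$.

(ii) For $f_k\leq f<f_{k+1}$, we have $\delta_{n_{k+2}}\leq f_c-f\leq1.2\,\delta_{n_{k+1}}$ and $\delta W\asymp f_c-f$. Therefore $k=\Theta(\sqrt{\ln(1/\delta W)})$. Since $\ell_k\asymp q_{n_k}$, Eq.~\eqref{eq:growth} gives $c\,\sigma_k\sigma_{k+1}\leq\Lambda\,\delta W\leq C\sigma_k$. By Eq.~\eqref{eq:mean} and Lemma~\ref{lem:structure}, $s=\sigma_k$ at $f_k$. Monotonicity places $s$ between $\sigma_{k+1}$ and $\sigma_k$.

(iii) Put $n=n_{k+1}$, $f=f_k+\delta_n/2$, and $L=2q_{n-1}$, which is a Fibonacci number. Then $f_c-f\geq\delta_n/2\geq0.05/L$. The arc $J_k$ has no return within $L$ steps. The probability that a level-$k$ block lies within the $L-1$ links other than the closing link is therefore
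\[
(L-\ell_k)\,\delta_n/2\longrightarrow\beta/\sqrt{20}>0.052 .
\]
On this event, fill all blocks contained in those links. The function $1_{J_0}-d+\sum_{1\leq i<k}g_i1_{J_i}$ has mean at least $-\sigma_k$ and variation $O(G_{k-1})$. The closing link and the blocks cut by it cost another $O(G_{k-1})$. Denjoy-Koksma thus bounds the total height below by $G_k-\sigma_kL-O(G_{k-1})$. Changing $f$ from $f_k$ alters this expression by $O(1)$, by Eq.~\eqref{eq:derivs}. Equations~\eqref{eq:bounds} and \eqref{eq:growth} give $\sigma_kL<0.49\,G_k$ and $G_{k-1}/G_k\to0$. The height is positive for large $k$, so the ring is thermal by Lemma~\ref{lem:fill}.
\end{proof}

Part (iii) excludes $\nu<1$, and Theorem~\ref{thm:general} excludes $\nu>1$. Hence $\nu=1$, and part (ii) gives the same exponent for the seed size. The threshold agrees with the simulated value $6.0$ of Ref.~\cite{TVD}. It is set mainly by the arithmetic of the frequency: changing $\alpha$ by $1\%$ moves it by less than $2\times10^{-5}$.

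The mechanism differs from a self-similar fixed point. Each pairing consumes a finite fraction of the remaining margin $\sigma_k$. The next pair can then bridge a gap that is longer than its own blocks by a factor of order $1/\sigma_k$. Consequently $\ell_{k+1}/\ell_k$ grows exponentially in $k$, and there is no discrete scale invariance. For the same reason, $\xi_{\rm eff}$ approaches the avalanche value more slowly than any power of $\delta W$.

\section{Comparison with the random model}\label{sec:random}

Let the $h_j$ be independent and uniform on $[-W,W]$, and let $p_L(W)$ be the probability that the ring of size $L$ is insulating. Bounds of Harris type are classical~\cite{CCFS}. Their usual proof does not apply directly here, because changing $W$ moves the edge of the distribution. We give a version that allows for this.

\begin{theorem}\label{thm:random}
(i) For every $W$, the seeds of the infinite chain are almost surely unbounded. (ii) If $\alpha\in[0.1,0.101]$ and $W\leq7$, then $p_L(W)\to0$. (iii) For every $\alpha>0$ and every compact interval of positive $W$, there is a constant $C$ such that
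\[
|p_L(W)-p_L(W')|\leq CL^{2/3}|W-W'| .
\]
\end{theorem}

\begin{proof}
(i) Arbitrarily long strings of thermal links occur almost surely.

(ii) At $W=7$, a link is thermal with probability $1-(1-a/14)^2>0.173$. Given that it is insulating, the mean of $\Delta$ is $a+(14-a)/3<5.52$. By Jensen's inequality, $\mathbb E\,d\leq0.827\,(5.52^\alpha-1)<0.157$. The mean weight is positive. The law of large numbers, Lemma~\ref{lem:fill}, and monotonicity in $W$ give the claim.

(iii) Let $\chi(h)$ be the indicator of an insulating ring, and let $m(x)=\mathbb E[\chi\,|\,h_0=x]-p_L$. We differentiate $p_L=(2W)^{-L}\int_{[-W,W]^L}\chi$ and use the translation and sign symmetries. This gives $p_L'=(L/W)\,m(W)$ for almost every $W$. The variables $m(h_j)$ are orthogonal components of $\chi-p_L$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\mathbb E\,m(h_0)^2\leq1/(4L).
\end{equation}

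To control $m$ at the edge, couple two rings with $h_0=x$ and $h'_0=x-z$, where $0<z\leq a/2$. We proceed outward from site $0$ in both directions. Given $h'_j=h_j-z$, let $U$ be the set of points of $[-W,W]$ within distance $a$ of both values. Its probability is at least $\rho=\min(1,a/2W)$.

If $h_{j+1}\in U$, set $h'_{j+1}=h_{j+1}$ and copy all later fields in that direction. Both versions of the link are then thermal. Otherwise set $h'_{j+1}=h_{j+1}-z$, provided this point lies in $[-W,W]\setminus U$. If it does not, declare failure and sample $h'_{j+1}$ from the remaining mass, so that it is uniform.

The complement of $U$ consists of at most two intervals, so a step fails with probability at most $z/W$. The expected number of steps in each direction is at most $1/\rho$. If both directions merge before failing or meeting, the two rings have identical weights. Hence
\[
|m(x)-m(x-z)|\leq\frac{2z}{\rho W}+2(1-\rho)^{L/2-2}.
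\]
Unless $\mu=|m(W)|$ is exponentially small in $L$, it follows that $|m|\geq\mu/2$ on an interval of length at least $c\mu$. Equation~\eqref{eq:bessel} then gives $\mu\leq CL^{-1/3}$, and so $|p_L'|\leq CL^{2/3}$.
\end{proof}

Any transition of the random model at finite $W$ thus has width at least $cL^{-2/3}$, which means $\nu\geq3/2$. The quasiperiodic width is at most $C/L$. This separation holds for every $\alpha>0$. For $\alpha\in[0.1,0.101]$ and $6.0328<W\leq7$, the Aubry-Andr\'e chain is localized at every phase while the random chain is thermal.

\section{Conclusion}\label{sec:conclusion}

Within the avalanche RG, quasiperiodic MBL is stable at all sizes above a sharp threshold, its thermal seeds are bounded, and its transition is in a different universality class from the random one. For the Aubry-Andr\'e potential the threshold is $6.0328$. The critical flow is a cascade of pairings with $\nu=1$ and scales $\ell_k=e^{\Theta(k^2)}$.

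Two limitations remain. First, the complete cascade and the bound $\nu\geq1$ are proved for more than $99\%$ of $\alpha\in[0.1,0.101]$. We have not decided whether the single value $\alpha=0.1$ is among them, since that involves infinitely many inequalities. The value of $W_c$, the bounded seeds, the bound $\nu\leq1$, and the separation from the random class do hold at $\alpha=0.1$. Second, the RG is a phenomenological model. Whether the Hamiltonian inherits its arithmetic threshold and cascade remains open.

\appendix

\section{The first five levels}\label{app:first}

Take the history in Eq.~\eqref{eq:history}, any $f\in F_5$, and first $\alpha=0.1$. Then $11.2454<A<11.2456$. For all $\alpha\leq0.101$, we have $d_{\max}\leq A^\alpha-1<0.277$, so $V_k\leq1.7$.

\emph{The mean $D$.} We start from
\[
\int_0^1\Delta^\alpha dx=A^\alpha\,\frac{\Gamma(0.55)}{\sqrt\pi\,\Gamma(1.05)}=1.27379\times0.93662=1.19305,
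\]
with an error below $2\times10^{-5}$. On $J_0$, concavity places $\Delta$ between $2a|x|/f$ and $2(1.275)|x|/f$. Hence $\int_{J_0}\Delta^\alpha\in[0.06720,0.06722]$. The integral of $\Delta^\alpha-1$ outside $J_0$ therefore lies in $[0.19797,0.19805]$.

Outside $J_0$ we have $\Delta^{-2}\leq1/\varphi$, so $-\ln(1-\Delta^{-2})\leq1.56\,\Delta^{-2}$. It follows that
\[
0\leq\Delta^\alpha-1-d\leq\frac\alpha4\,(1.56)\,A^\alpha\Delta^{-2}.
\]
The integral of $\Delta^{-2}$ outside $J_0$ is at most $2/(\pi Aa)<0.0446$. The correction is thus below $0.00222$, and $0.1957\leq D\leq0.1981$.

\emph{The gains $G_1$ and $G_2$.} Write $\|x\|$ for the distance to the nearest integer. The function $d$ is nondecreasing in $\|x\|$, so it suffices to evaluate it at the ends of each range.

The arc $J_1$ has center $\delta_1/2$, and $P_1=\{1,2,3\}$. Two of these links have $\|x\|\in[0.2557,0.2722]$ and $d\in[0.2320,0.2381]$. The third has $\|x\|\geq0.4917$ and $d\in[0.2734,0.2736]$. Their sum lies in $[0.73,0.75]$. We also obtain $V_0\leq0.55$ and $V_1\leq0.6$.

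The arc $J_2$ has center $(\delta_1-\delta_2)/2$, and $P_2=\{5,\dots,16\}$. For these twelve links, $\|x\|$ lies within $0.0017$ of the values below, each occurring twice. The value of $d$ lies within $0.003$ of the corresponding entry.
\[
\begin{array}{c|cccccc}
\|x\|&0.0902&0.1459&0.2016&0.3262&0.3820&0.4377\\\hline
d&0.118&0.173&0.208&0.254&0.265&0.271
\end{array}
\]
Their sum lies in $[2.54,2.62]$. These two sums give $G_1$ and $G_2$. They also give $Y_0\geq0.25$ for $R=4$ and $Y_1\geq2.38$ for $R=17$.

\emph{The remaining levels.} The other entries of the following table come row by row from Eqs.~\eqref{eq:height} and \eqref{eq:recursion}. We use $|\epsilon|\leq w_k$. Equation~\eqref{eq:flowvars} and the earlier rows give $w_1|B_1|<0.07$ and $w_k|B_k|<0.3$ for $k=2,3,4$.
\[
\begin{array}{c|c|c|c|c|c|c}
k&G_k&\sigma_k&q_{n_{k+1}}&Y_k\geq&\text{other }R&Y_k\leq\\\hline
0&1&[0.1957,0.1981]&4&0.25&13,\ 17&-0.4\\
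1&[4.73,4.75]&[0.1399,0.1424]&17&2.38&55,\ 72&-1.6\\
2&[19.27,19.37]&[0.0774,0.0802]&72&11&305,\ 377&-2.2\\
3&[75.5,79.8]&[0.0172,0.0204]&1292&47&5473,\ 6765&-12\\
4&[1312,1321]&[0.0033,0.0074]&98209&583&416020,\ 514229&-49
\end{array}
\]
This proves $C_0,\dots,C_4$ at $\alpha=0.1$. One more step gives $G_5\geq98209$ and $0.0002\leq\sigma_5\leq0.0045$.

Now increase $\alpha$ to at most $0.101$. The block patterns do not change. Each $d_j$ increases, by at most $0.001\,A^\alpha\ln A<0.0032$. The negative heights remain negative. Each positive height decreases by at most $0.0032\,q_{n_{k+1}}$, which is less than its lower bound in the table. Thus $C_0,\dots,C_4$ persist. The $G_k$ increase, while $D\leq0.2013$ and $\sigma_5\leq0.0077$.

\section{Higher levels and the dependence on $\alpha$}\label{app:alpha}

Consider histories extending Eq.~\eqref{eq:history} with $n_{k+1}\geq n_k+2$ for $k\geq5$. Then $F_{k+1}\subset F_k$. For a fixed history, $G_k$, $\sigma_k$, and $B_k$ are defined for all $\alpha\in[0.1,0.101]$ and $f\in F_k$, whether or not the RG follows that history.

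\emph{Derivative bounds.} Outside $J_0$,
\[
\frac{\partial\ln(1+d)}{\partial\ln\Delta}\leq\frac\alpha2(1+\varphi^2)<0.183,\qquad
|\partial_f\ln\Delta|\leq13.8,\qquad|\partial_x\ln\Delta|\leq27.6 .
\]
Each $J_i$ has a fixed center, and its endpoints move at speed $1/2$ with $f$. Hence $|\partial_f\ln G_i|\leq6$ and $|\partial_fD|\leq3.3$. Also $0\leq\partial_\alpha\ln G_i\leq\ln A<2.43$. Convexity of $d$ in $\alpha$ gives $\partial_\alpha D\geq D/\alpha>1.93$.

If $\sigma_k>0$ at one parameter point, these bounds imply $\sum_iG_{i-1}\delta_{n_i}\leq0.21$ throughout the parameter region. Therefore
\begin{equation}\label{eq:derivs}
|\partial_f\ln G_k|\leq6,\qquad|\partial_f\sigma_k|\leq5,\qquad\partial_\alpha\sigma_k\geq1.4 .
\end{equation}
In particular, $\sigma_5>0$ for every $\alpha$ in the interval.

Since $|P_i|\leq q_{n_i}$ and $\sum_{i\leq k}q_{n_i}\leq\frac43q_{n_k}$, we always have $G_k\leq2q_{n_k}$. Equation~\eqref{eq:qdelta} also gives
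\begin{equation}\label{eq:Bsmall}
\delta_m\sum_{i\leq k}G_{i-1}q_{n_i}\leq0.02\,G_k\qquad(m\geq n_k+2).
\end{equation}
This bounds $\delta_m|B_k|$ and, with the estimates above, its derivatives.

\emph{Induction.} Assume that $C_0,\dots,C_{k-1}$ hold on $F_k$, and that $0<\sigma_k<0.008$ and $G_k\geq q_{n_k}$ at $f_k$. This is true for $k=5$. At $f=f_k$, define
\[
\widehat Y_m=G_k-\sigma_kq_m-(-1)^m\delta_mB_k,\qquad m\geq n_k+2 .
\]
Since $q_{n_k+2}<18q_{n_k}$, we have $\widehat Y_{n_k+2}>0.8\,G_k$. For large $m$, $\widehat Y_m$ is negative. Let $n=n_{k+1}$ be the largest $m$ with $\widehat Y_m>0$. Discard $\alpha$ if $|\widehat Y_m|\leq10$ for some $m\geq n_k+3$. For the remaining $\alpha$, we have $\widehat Y_n>10$ and $\widehat Y_{n+1}<-10$. By Eq.~\eqref{eq:Bsmall},
\begin{equation}\label{eq:select}
\sigma_kq_n<1.02\,G_k,\qquad\sigma_kq_{n+1}>0.98\,G_k,\qquad\text{and hence}\quad\sigma_kq_n>0.23\,G_k .
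\end{equation}

Moving $f$ from $f_k$ to any point of $F_{k+1}$ changes the expressions $\widehat Y_n$ and $\widehat Y_{n+1}$ by at most
\[
1.2\,\delta_n\,(5q_{n+1}+14q_{n_k})<6 .
\]
The error in Lemma~\ref{lem:height} is at most $1.7$. Thus $Y_k>0$ for $R=q_n$ and $Y_k<0$ for $R=q_{n+1}$. Since $w_{k+1}<\delta_{n+1}$, the only other return time is $q_n+q_{n+1}$. For it, the main term of Eq.~\eqref{eq:height} at $f_k$ is
\[
\widehat Y_{n+1}-\sigma_kq_n-(-1)^n\delta_nB_k<-0.2\,G_k .
\]
The change with $f$ and the error together are below $12$, while $G_k\geq98209$. So $C_k$ holds on $F_{k+1}$.

Equations~\eqref{eq:qdelta} and \eqref{eq:select} give $0.219<G_k\delta_n/\sigma_k<0.968$ at $f_k$. Moving to $f_{k+1}$ changes $\sigma_k-G_k\delta_n$ by at most $6\delta_n<10^{-4}\sigma_k$. Therefore $0.03\leq\sigma_{k+1}/\sigma_k\leq0.79$. Equations~\eqref{eq:recursion}, \eqref{eq:Bsmall}, and \eqref{eq:select} give $G_{k+1}\geq q_n$. This closes the induction and proves Eq.~\eqref{eq:bounds}.

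\emph{The discarded set.} Fix a history reached by the induction, and let $m\geq n_k+3$. Then $G_k\leq2q_{n_k}\leq q_m/37$, and so
\[
\partial_\alpha\widehat Y_m\leq2.43\,(1.02)\,G_k-1.4\,q_m\leq-q_m .
\]
The condition $|\widehat Y_m|\leq10$ removes a set of $\alpha$ of measure at most $20/q_m$. Necessarily $m\geq11$, and at most $2^{m-11}$ histories have $n_k\leq m-3$. Since $q_{11}=7465176$ and $q_{m+1}>4q_m$, the total discarded measure is at most
\[
\sum_{m\geq11}\frac{20\cdot2^{m-11}}{q_m}\leq\frac{40}{q_{11}}<10^{-5}.
\]
This is less than $1\%$ of the length of $[0.1,0.101]$.

\end{document}
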